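\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{algorithmic}
\usepackage{algorithm}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{problem}{Problem}

\begin{document}
\title[Greedy nonrepetitive sequences]{A greedy construction of nonrepetitive sequences on arithmetic progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A sequence is \emph{nonrepetitive up to mod $k$} if, along every arithmetic progression of difference at most $k$, no block is immediately followed by a copy of itself. Grytczuk, Kozik and Witkowski proved that such sequences, of any length, can be chosen from arbitrary lists of size at least $2k+10\sqrt{k}$. We show that a greedy algorithm finds them. The proof rests on the pigeonhole principle and one geometric series, with weights of the kind used by Erd\H{o}s and Selfridge and by Miller. A small addition lowers the bound to $k+10\sqrt{k}$, which is asymptotically optimal.
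\end{abstract}

\keywords{nonrepetitive sequence, list coloring, greedy algorithm.}
\maketitle

\section{Introduction}

A \emph{repetition} of \emph{size} $h\geqslant 1$ consists of $2h$ consecutive terms of a sequence, the last $h$ of which copy the first $h$. Sequences without repetitions are called \emph{nonrepetitive}. Thus $abcacb$ is nonrepetitive, whereas $abcbca$ contains the repetition $bcbc$. By a classical theorem of Thue \cite{Thue}, three symbols allow nonrepetitive sequences of every length.

Currie and Simpson \cite{CS} asked for the same property along arithmetic progressions. A sequence $s_1\ldots s_n$ is \emph{nonrepetitive up to mod $k$} if $s_is_{i+d}s_{i+2d}\ldots$ is nonrepetitive for every $i$ and every $d\in\{1,\ldots,k\}$. Write $M(k)$ for the size of the smallest alphabet over which such sequences exist for all $n$. One has $M(k)\geqslant k+2$, and Grytczuk \cite{G} conjectured that this is sharp.

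\begin{conjecture}\label{conj}
For each positive integer $k$ we have $M(k)=k+2$.
\end{conjecture}

This is known for $k\leqslant 8$ (see \cite{LMOPS}). The first general linear bound, $e^{33}k$, came from the Lov\'asz Local Lemma \cite{G}. Grytczuk, Kozik and Witkowski \cite{GKW} reduced it to $2k+10\sqrt{k}$, even when each $s_i$ must be taken from a prescribed list $L_i$ of that size. They run a random algorithm that erases repetitions, record its history in a five-part log, decode the log, and count the logs. Without lists, Kranjc, Lu\v{z}ar, Mockov\v{c}iakov\'a and Sot\'ak \cite{KLMS} later obtained $M(k)\leqslant 2k$ for $k\geqslant 2$.

The simplest earlier route to the list theorem that we know is Rosenfeld's counting method \cite{R20}. A position lies in at most $2hk$ relevant progressions with $2h$ terms, so by the general theorem of Wanless and Wood \cite{WW} it suffices to have lists of size at least $\beta+2k\sum_{h\geqslant 1}h\beta^{1-h}$. For $\beta=1+\sqrt{k}$ this is $2k+5\sqrt{k}+3$. That argument is much shorter than the original, but it still erases half of a repetition, and this leaves holes. One must therefore pass to partial sequences on all subsets of positions, and prove the stronger statement that their number grows by a factor of at least $\beta$ whenever a position is added. The list theorem also follows from a recent computer-assisted result of Rosenfeld \cite{R26} (see Section~\ref{sec:open}).

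In Section~\ref{sec:alg} we give a proof in which nothing is erased and no sequences are counted. We write a single sequence from left to right and check that a single number stays below $1$. The absence of holes also helps the bound: a hole may have $2k$ filled positions within distance $k$, while the end of a sequence has only $k$. In Section~\ref{sec:sharp} we use this to show that lists of size at least $k+10\sqrt{k}$ suffice. Hence $M(k)=k+O(\sqrt{k})$, an asymptotic form of Conjecture~\ref{conj} which appears to be new.

The idea of keeping the total weight of all dangers below $1$ is due to Erd\H{o}s and Selfridge \cite{ES}. Miller \cite{M} used such weights to avoid forbidden blocks. The work closest to ours is that of Rosenfeld and Shen \cite{RS}, who treated the case $k=1$ in this way, with lists of size $4$. We borrow the language of gamblers from Li \cite{Li}, and we exclude the shortest repetitions by hand, as is done in \cite{GPZ} and \cite{GKW}. What we add is that a weight changes only at the positions of its own progression, and that the total is compared with its value $k$ steps earlier.

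\section{The algorithm}\label{sec:alg}

A \emph{segment} of size $h$ is an arithmetic progression of $2h$ positions in $\{1,\ldots,n\}$ with difference $d\leqslant k$. It carries a repetition exactly when $s_i=s_{i-hd}$ for each of the $h$ positions $i$ in its second half.

Call a symbol of $L_i$ \emph{available} at step $i$ if it differs from all earlier terms of the form $s_{i-d}$ or $s_{i-2d}$ with $d\leqslant k$. Using only available symbols rules out repetitions of sizes $1$ and $2$.

Put $b=k/4+2\sqrt{k}$. To each segment of size $h\geqslant 3$ we assign a \emph{gambler} with initial capital $b^{-h}$, who bets, one position at a time, that his segment will carry a repetition. A win multiplies his capital by $b$ and a loss ruins him. So after his last bet he holds $1$ if the repetition has appeared, and $0$ otherwise. We always choose the symbol with the least money on it.

\begin{algorithm}[H]
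\caption{The greedy choice.}\label{alg}
\begin{algorithmic}[1]
\FOR{$i=1$ \TO $n$}
\STATE each gambler whose segment has $i$ in its second half stakes his whole capital on $s_{i-hd}$, where $h$ and $d$ are its size and difference
\STATE $s_i\gets$ an available symbol with the smallest total stake
\STATE the stakes on $s_i$ are multiplied by $b$, and all other stakes are lost
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Grytczuk, Kozik and Witkowski \cite{GKW}]\label{thm:main}
Let $k,n\geqslant 1$, and let each of the lists $L_1,\ldots,L_n$ contain at least $2k+10\sqrt{k}$ symbols. Then one can choose $s_i\in L_i$ so that $s_1\ldots s_n$ is nonrepetitive up to mod $k$.
\end{theorem}

\begin{proof}
At most $k+\lceil k/2\rceil$ symbols are unavailable at any step, so at least $k/2+4\sqrt{k}=2b$ are available. The chosen one carries at most a fraction $1/(2b)$ of the money staked, and this part is multiplied by $b$. Hence:
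\begin{itemize}
\item[(A)] Each step lowers the total capital by at least half of the amount staked in that step.
\end{itemize}
A gambler is determined by $h$, $d$ and the position of his first bet, and
\[
k^2\sum_{h\geqslant 3}b^{-h}=\frac{k^2}{b^2(b-1)}\leqslant\frac{k^2}{4k\cdot k/4}=1.
\]
Hence:
\begin{itemize}
\item[(B)] The gamblers who start betting during any $k$ consecutive steps have total initial capital at most $1$.
\end{itemize}

Let $W_i$ be the total capital, after step $i$, of the gamblers who have started by then, with $W_i=0$ for $i\leqslant 0$. We show by induction that $W_i<1$. Assume $W_{i-k}<1$. Just before the steps in the interval $(i-k,i]$, the gamblers counted in $W_i$ hold some total $C\leqslant W_{i-k}+1$, by (B). Each of them who is not yet ruined bets during this interval. Indeed, if he started earlier, then he has not finished, since otherwise he would hold $1>W_{i-k}$; and his consecutive bets are at most $k$ apart. So the stakes in the interval add up to at least $C$, and (A) gives
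\[
W_i\leqslant\frac{C}{2}\leqslant\frac{W_{i-k}+1}{2}<1.
\]
In particular $W_n<1$. No gambler ends with capital $1$, so no segment carries a repetition.
\end{proof}

The algorithm is deterministic and involves at most $kn^2$ gamblers. It does not look at $L_i$ before step $i$, so it works even if an opponent chooses each list after seeing the preceding terms.

\section{A sharper bound}\label{sec:sharp}

It is wasteful to exclude all the symbols $s_{i-2d}$, since $s_{i-2d}$ completes a repetition of size $2$ and difference $d$ only if $s_{i-d}=s_{i-3d}$. We can keep such coincidences rare by hiring more gamblers, who bet that there will be many of them.

\begin{theorem}\label{thm:sharp}
Theorem~\ref{thm:main} remains true for lists of size at least $k+10\sqrt{k}$. In particular, $M(k)\leqslant k+\lceil 10\sqrt{k}\,\rceil$.
\end{theorem}

\begin{proof}
This time put $b=2\sqrt{k}$ and $t=\lceil 6\sqrt{k}\,\rceil$. Call a symbol of $L_j$ available if choosing it as $s_j$ completes no repetition on a segment of size at most $3$.

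A pair $(d,h)$ with $1\leqslant d\leqslant k$ and $h\in\{2,3\}$ is a \emph{threat} at $j$ if $j-d-hd\geqslant 1$ and $s_{j-d}=s_{j-d-hd}$. An unavailable symbol is either one of the $k$ preceding terms, or equals $s_{j-hd}$ for some threat $(d,h)$ at $j$. Distinct threats at $j$ have distinct $d$, because $s_{j-3d}\neq s_{j-4d}$.

We run the algorithm with two kinds of gamblers. Those of the first kind belong to the segments of size $h\geqslant 4$ and behave as before. There is one gambler of the second kind for every position $j$ and every set of $t$ pairs $(d,h)\in\{1,\ldots,k\}\times\{2,3\}$ with distinct $d$ and with $j-d-hd\geqslant 1$. He starts with $b^{-t}$, and for each of his pairs he stakes his whole capital at step $j-d$ on $s_{j-d-hd}$. His bets are less than $k$ apart. After step $j-1$ he holds $1$ if all his pairs are threats at $j$, and $0$ otherwise.

The set of pairs and the position of the first bet determine $j$, so at most $\binom{2k}{t}\leqslant(2ek/t)^t$ gamblers of the second kind start at any step. Thus the capital entering during $k$ consecutive steps is at most
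\[
k^2\sum_{h\geqslant 4}b^{-h}+k\left(\frac{2ek}{tb}\right)^{t}
\leqslant\frac{2k^2}{b^4}+k\,2^{-6\sqrt{k}}
\leqslant\frac18+\frac1{16},
\]
where we used $b\geqslant 2$, $2ek/(tb)\leqslant e/6<1/2$ and $k\leqslant 2^{2\sqrt{k}}$. This gives (B).

Now repeat the induction from the proof of Theorem~\ref{thm:main}. Suppose that all steps $j<i$ have been carried out, and that they satisfy (A) and $W_j<1$. Since $W_{i-1}<1$, there are at most $t-1<6\sqrt{k}$ threats at $i$. So at least $4\sqrt{k}=2b$ symbols of $L_i$ are available, and step $i$ can be carried out and satisfies (A). As before, $W_i\leqslant(W_{i-k}+1)/2<1$.

The resulting sequence has no repetition of size at most $3$ on any segment, by the definition of availability, and no larger one, because $W_n<1$.
\end{proof}

\section{An open problem}\label{sec:open}

It is observed in \cite{GKW} that Theorem~\ref{thm:main} extends from the differences $1,\ldots,k$ to any set $K$ of $k$ differences, and to configurations with at most $k$ lines through each point. Our argument does not give these extensions, since it needs every gambler to bet again within $k$ steps. The counting bound in the introduction does apply to them.

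For arbitrary $K$ a better bound can be read off from \cite[Theorem 1.3]{R26}, whose proof relies on a computer calculation. That theorem provides a function $f$ from finite sequences to symbols such that $w_1w_2\ldots$ is nonrepetitive whenever $w_{j+1}\notin\{w_j,f(w_1\ldots w_j)\}$ for all $j\geqslant 1$. Applied to every residue class modulo every $d\in K$, this rule excludes at most $2k$ symbols at each position, so lists of size $2k+1$ suffice. In view of Theorem~\ref{thm:sharp}, we ask whether the factor $2$ is ever needed.

\begin{problem}
Do lists of size $k+o(k)$ suffice to avoid repetitions on all arithmetic progressions with difference in $K$, uniformly over all sets $K$ of $k$ positive integers?
\end{problem}

\end{document}
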